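\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Moving multiples of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Hartshorne's conjecture that a curve with ample normal bundle has a multiple that moves. We show that for complex manifolds it fails in every dimension at least three and every genus at least two, and we determine the normal bundles for which it holds. For projective manifolds, we prove it for sections of fibrations and for curves on which the tangent bundle is ample.
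\end{abstract}

\maketitle

\section*{Introduction}
In 1970, Hartshorne \cite[Chapter III, \S4]{Ha70} conjectured that a smooth subvariety with ample normal bundle resembles an ample divisor, in that some multiple of it moves in a large family of cycles. Fulton and Lazarsfeld \cite{FL} found a surface in a fourfold for which this fails. For curves the question has persisted. The answer is positive on surfaces, in genus at most one, and, by a theorem of Campana and Flenner \cite{CF}, for the zero section of a vector bundle (see \cite[\S1.1]{Ot}).

Both the hypothesis and the existence of a moving multiple involve only a neighborhood of the curve, so the question makes sense in any complex manifold. The three results just mentioned are local in this sense.

Here we settle the local question. In codimension at least two, a normal bundle $N$ forces a multiple of the curve to move exactly when $\chi(N)>0$, and in that case the curve itself moves. Ampleness is not enough. We then show that projective manifolds behave differently. Our counterexamples are sections of fibrations, and for a section of a \emph{projective} fibration, ampleness does give a covering family.

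We do not decide the conjecture for an arbitrary curve in a projective manifold, and that case remains open. The counterexamples below are not compact, and they do not embed as open subsets of projective manifolds. They do show that any proof of the remaining case must use more than the normal bundle and the local analytic geometry.

The paper is organized as follows. In \S\ref{sec:history}, we fix terminology and recall earlier work. In \S\ref{sec:spectral}, we count the compact curves in the total space of a line bundle (Lemma~\ref{lem:strata}) and find generators for their cohomology (Lemma~\ref{lem:span}). In \S\ref{sec:local}, we show that every bundle of rank at least two with $\chi(N)<0$ is the normal bundle of a curve in a manifold with no other compact curve (Theorem~\ref{thm:only}). This gives the classification above (Corollary~\ref{cor:class}). In \S\ref{sec:proj}, we prove the conjecture for sections of projective fibrations and for curves with ample restricted tangent bundle (Theorem~\ref{thm:cover}), which generalizes the theorem of Campana and Flenner. The proof relies on a jet method of Dong, Gao, Guo, Sun, Wu and Xie \cite{DG}. In \S\ref{sec:conseq}, we draw some consequences. These include K\"ahler counterexamples in every dimension at least three and genus at least two (Theorem~\ref{thm:counter}), and the fact that the multiple needed in the projective case cannot be bounded in terms of the normal bundle (Theorem~\ref{thm:unbounded}).

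\section{Some history of moving multiples}\label{sec:history}

We work over $\C$. Throughout, $C$ is a smooth connected projective curve of genus $g$. A \emph{cover} of $C$ is a finite morphism onto $C$ from another such curve. A \emph{compact curve} is a reduced and irreducible compact analytic subspace of dimension one. We write $\Tot(E)$ for the total space of a vector bundle $E$.

\begin{defn}[Moving multiples]
Let $C$ be embedded in a complex manifold $Z$, and let $d\geq1$. We say that $dC$ \emph{moves} if it belongs to a nonconstant analytic family of compact effective $1$-cycles with an irreducible parameter space. If $Z$ is projective, we say that $dC$ \emph{moves in a covering family} if it lies on an irreducible component of the Chow variety whose members sweep out $Z$.
\end{defn}

In the formulation of \cite[Conjecture A]{Ot}, Hartshorne's conjecture predicts a covering family whenever $Z$ is projective and $N_{C/Z}$ is ample. The example of \cite{FL} is the zero section of an ample bundle on $\PP^2$, and no multiple of it moves at all. Campana and Flenner \cite{CF} showed that this cannot happen for an ample bundle on a curve; see \cite{BP} for positive characteristic. Ottem \cite{Ot} proved a numerical form of the conjecture: the class of a curve with ample normal bundle lies in the interior of the cone of curves.

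The basic local source of deformations is the following.

\begin{prop}[Riemann--Roch criterion]\label{pr:RR}
If $C$ has normal bundle $N$ in a complex manifold and $\chi(N)>0$, then $C$ moves.
\end{prop}

\begin{proof}
The deformations of the submanifold $C$ are parametrized by the zero set of a holomorphic map germ $(H^0(N),0)\ra(H^1(N),0)$ \cite{Na}. This set has dimension at least $\chi(N)$.
\end{proof}

If $N$ has rank $r$, then $\chi(N)=\deg N-r(g-1)$. So the criterion covers all ample $N$ when $g\leq1$. On a surface with $C^2>0$, the analogous count applies to the divisor $dC$, since its normal sheaf has Euler characteristic $(d^2C^2-dK_Z\cdot C)/2$, which is positive for $d\gg0$.

We use two standard facts about slopes without further comment. Pulling back to a cover preserves semistability, so it multiplies $\mu_{\max}$ and $\mu_{\min}$ by the degree of the cover. A bundle on $C$ is ample if and only if $\mu_{\min}>0$. See \cite{Ha71} and \cite[\S6.4]{La}.

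\section{Spectral curves - basic properties}\label{sec:spectral}

We will describe curves in higher dimension through their projections to a surface. The first lemma provides the projection.

\begin{lemma}\label{lem:kernel}
Every vector bundle $N$ of rank at least two on $C$ fits into an exact sequence
\[
0\ra M\ra N\ra L\ra 0,
\]
where $L$ is a line bundle of degree greater than $2g-2$ and $\mu_{\max}(M)<0$.
\end{lemma}

\begin{proof}
The nonzero subbundles $G\subseteq N$ with $\deg G\geq0$ have only finitely many possible ranks and degrees. So they are parametrized by a scheme $Q$ of finite type. Choose $L$ of degree so large that $N^\vee\otimes L$ is globally generated and, for all such $G$,
\[
H^1((N/G)^\vee\otimes L)=0 \quad\text{and}\quad h^0(G^\vee\otimes L)>\dim Q.
\]
The maps that kill a given $G$ then form a subspace of $\Hom(N,L)$ of codimension greater than $\dim Q$. Hence a general map $N\ra L$ kills no such $G$. It is also surjective, since a general section of a globally generated bundle of rank at least two on a curve has no zeros. Let $M$ be its kernel.
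\end{proof}

For the rest of this section, fix a line bundle $L$ of degree $\ell>2g-2$. Let $\rho:S=\Tot(L)\ra C$ be the projection, and let $u$ be the tautological section of $\rho^*L$.

\begin{defn}[Spectral curves]
A \emph{spectral curve} is a compact curve in $S$ other than the zero section. Given one, we write $f:B\ra S$ for the map from its normalization, $\pi:=\rho\circ f$, $d:=\deg\pi$, and $\gamma$ for the genus of $B$. We call $d$ its \emph{degree}.
\end{defn}

Taking symmetric functions of the values of $u$, we see that a spectral curve is the zero scheme of a unique polynomial
\[
P=u^d+a_1u^{d-1}+\cdots+a_d,\qquad a_i\in H^0(C,L^i).
\]
This is the minimal polynomial of $u$ on $B$. Hurwitz's formula gives
\begin{equation}\label{eq:hurwitz}
\gamma-1\geq d(g-1).
\end{equation}

The next lemma is the classical bound for families of curves of fixed geometric genus on a surface (cf.\ \cite{AC}). We include the short proof.

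\begin{lemma}[Counting lemma]\label{lem:strata}
The set of spectral curves is a countable union of smooth irreducible varieties $T$, each locally closed in some coefficient space $\bigoplus_{i=1}^dH^0(L^i)$, with the following properties.
\begin{enumerate}
\item The normalizations $f_t:B_t\ra S$, for $t\in T$, are the fibers of a morphism $\tilde f:\cB\ra S$, where $\cB\ra T$ is smooth and projective.
\item $\dim T\leq\gamma-1+d(\ell-2g+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $d$, the polynomials defining spectral curves form a constructible set. Consider the family of curves over an irreducible locally closed subset of it, and normalize the total space. After shrinking the base, the result is smooth over the base and normalizes every fiber, because we are in characteristic zero. Noetherian induction now gives (1).

For (2), let $\tau$ be a tangent vector to $T$ at $t$, and put $B=B_t$ and $f=f_t$. Locally along $B$, lift $\tau$ to a vector field $\tilde\tau$ on $\cB$. The expression $d\tilde f(\tilde\tau)\wedge df$ does not depend on the lift. So we obtain a linear map from the tangent space of $T$ at $t$ to
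\[
H^0(B,K_B\otimes f^*K_S^{-1}).
\]
Suppose $\tau$ is in the kernel. Then $d\tilde f(\tilde\tau)$ is tangent to the spectral curve at a general point. Differentiating the identity $P_t\circ f_t=0$ shows that $\partial_\tau P$ vanishes on the curve. But $\partial_\tau P$ has degree less than $d$ in $u$, so it is zero, and hence $\tau=0$.

Finally, $K_S=\rho^*(K_C\otimes L^{-1})$, so $f^*K_S^{-1}$ has degree $d(\ell-2g+2)>0$. The bound follows from Riemann--Roch on $B$.
\end{proof}

\begin{lemma}[Spanning lemma]\label{lem:span}
For every vector bundle $M$ on $C$ and every spectral curve, the map
\[
\bigoplus_{k=2}^{d+1}H^1(C,M\otimes L^{-k})\ra H^1(B,\pi^*M),\qquad (\xi_k)\mapsto\sum_k(\pi^*\xi_k)\,u^k,
\]
is surjective.
\end{lemma}

\begin{proof}
Trivialize $L$ at the generic point of $C$. Then $u$ is a nonzero generator of the extension $\C(B)/\C(C)$, so $u^2,\dotsc,u^{d+1}$ is a basis of it. Hence the cokernel of
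\[
\bigoplus_{k=2}^{d+1}M\otimes L^{-k}\ra\pi_*\pi^*M
\]
has finite length. On a curve, such a map is surjective on $H^1$.
\end{proof}

\section{Manifolds with a single compact curve}\label{sec:local}

Fix a vector bundle $N$ of rank $r\geq2$ on $C$ and a sequence as in Lemma~\ref{lem:kernel}. Note that $M$ has no nonzero sections on any cover of $C$.

\subsection*{The construction}
Cover $C$ by two affine open sets $U_0$ and $U_1$, with intersection $U_{01}$. The sequence splits over each $U_i$. So $N$ is obtained by gluing $(L\oplus M)|_{U_0}$ to $(L\oplus M)|_{U_1}$ by a map
\[
(u,v)\mapsto(u,v+\alpha_1u),\qquad\alpha_1\in\Gamma(U_{01},M\otimes L^{-1}).
\]
We keep $\alpha_1$ fixed and add terms of higher order.

For each $k\geq2$, choose a space $E_k\subseteq\Gamma(U_{01},M\otimes L^{-k})$ of algebraic cocycles that maps isomorphically onto $H^1(C,M\otimes L^{-k})$. Exhaust $\rho^{-1}(U_{01})$ by a sequence of compact sets. Choose a closed ball $\Omega_k\subseteq E_k$ about the origin, so small that $|\alpha_ku^k|\leq2^{-k}$ on the $k$th compact set for all $\alpha_k\in\Omega_k$. Here the norm comes from a fixed Hermitian metric on $M$. Give the compact space $\Omega:=\prod_{k\geq2}\Omega_k$ the product of the normalized Lebesgue measures. The series
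\[
\alpha(u):=\alpha_1u+\sum_{k\geq2}\alpha_ku^k
\]
converges uniformly on compact subsets of $\rho^{-1}(U_{01})$, and uniformly in $\alpha=(\alpha_k)\in\Omega$.

\begin{defn}
For $\alpha\in\Omega$, let $Z_\alpha$ be the complex manifold obtained by gluing the total spaces of $(L\oplus M)|_{U_0}$ and $(L\oplus M)|_{U_1}$ by
\[
(u,v)\mapsto(u,v+\alpha(u)).
\]
\end{defn}

Thus $Z_\alpha$ is a holomorphic fiber bundle over $C$ with fiber $\C^r$. It is also a torsor over $S$ under $\rho^*M$. The equations $u=v=0$ define a section, which we identify with $C$. Its normal bundle is determined by the linear part of the gluing map, so it is $N$.

\subsection*{The compact curves}
We now come to the main theorem.

\begin{thm}\label{thm:only}
The following hold for almost every $\alpha\in\Omega$.
\begin{enumerate}
\item If $\chi(N)<0$, then $C$ is the only compact curve in $Z_\alpha$.
\item If $\chi(N)=0$, then $Z_\alpha$ contains only countably many compact curves.
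\end{enumerate}
\end{thm}

\begin{proof}
First we reduce to spectral curves. Let $\Gamma\subseteq Z_\alpha$ be a compact curve, with normalization $\tilde\Gamma$. Since $\C^r$ contains no compact curve, $\tilde\Gamma$ is a cover of $C$. Over $U_i$, the coordinate $v$ gives a holomorphic section $v_i$ of the pullback of $M$ to $\tilde\Gamma$, and $v_1-v_0=\alpha(u)$.

If $u$ vanishes on $\Gamma$, then the $v_i$ glue to a global section. This section is zero, so $\Gamma=C$.

Otherwise $\Gamma$ maps onto a spectral curve, and $\tilde\Gamma$ covers its normalization $B$. Averaging $v_i$ over the fibers of $\tilde\Gamma\ra B$ gives holomorphic sections $\bar v_i$ of $\pi^*M$ over $\pi^{-1}(U_i)$ with $\bar v_1-\bar v_0=\alpha(u)$. Hence the class
\[
[\alpha]_B\in H^1(B,\pi^*M)
\]
of the cocycle $\alpha(u)$ is zero. Two splittings of this cocycle, on $B$ or on $\tilde\Gamma$, differ by a global section and so are equal. Therefore $v_i$ is the pullback of $\bar v_i$, and $\Gamma$ is determined by its spectral curve. It thus suffices to study the spectral curves with $[\alpha]_B=0$. By countability, we may treat the varieties $T$ of Lemma~\ref{lem:strata} one at a time.

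Fix $T$. Since $H^0(B_t,\pi^*M)=0$ for all $t$, the spaces $H^1(B_t,\pi^*M)$ are the fibers of a vector bundle $\cH$ on $T$, of rank
\[
e=(r-1)(\gamma-1)-d(\deg N-\ell).
\]
By Lemma~\ref{lem:strata} and (\ref{eq:hurwitz}),
\begin{equation}\label{eq:count}
\begin{split}
e-\dim T&\geq(r-2)(\gamma-1)+2d(g-1)-d\deg N\\
&\geq d\bigl(r(g-1)-\deg N\bigr)=-d\,\chi(N).
\end{split}
\end{equation}

Put $\Phi_\alpha(t):=[\alpha]_{B_t}$. We claim that $\Phi_\alpha$ is a holomorphic section of $\cH$, and that it and its derivatives are jointly continuous in $(t,\alpha)$. Each term $\alpha_ku^k$ defines an algebraic section of $\cH$ that depends linearly on $\alpha_k$. So it is enough to show that the sum of these sections converges to $\Phi_\alpha$ locally uniformly on $T$, and uniformly in $\alpha$.

By Serre duality, a local frame of $\cH^\vee$ consists of holomorphic families of forms $\omega_t\in H^0(B_t,K_{B_t}\otimes\pi^*M^\vee)$. The value of $\omega_t$ on $[\alpha]_{B_t}$ is, up to a constant, the integral of $\langle\omega_t,\alpha(u)\rangle$ over the preimage of small circles about the points of $C\setminus U_0$. Locally on $T$, we may fix these circles and take them to avoid the branch points of $B_t\ra C$. The paths of integration then map into a fixed compact subset of $\rho^{-1}(U_{01})$, where the series converges uniformly. This proves the claim.

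Now we apply the usual transversality argument. Call a pair $(t,\alpha)$ \emph{degenerate} if $\Phi_\alpha(t)=0$ and the derivative of $\Phi_\alpha$ at $t$ does not map onto $\cH_t$. By the claim, the degenerate pairs form a closed subset of $T\times\Omega$. Its image $\Delta\subseteq\Omega$ is a countable union of compact sets, so it is measurable.

Fix all $\alpha_k$ with $k>d+1$, and let the remaining coefficients vary in $E:=E_2\oplus\cdots\oplus E_{d+1}$. Then $\Phi$ is a holomorphic section of the pullback of $\cH$ to $T\times E$. For each $t$ it is an affine function on $E$, and its linear part is surjective by Lemma~\ref{lem:span}. Hence its zero set $Y$ is a submanifold of $T\times E$, and the degenerate pairs are exactly the critical points of the projection $Y\ra E$. By Sard's theorem, their image in $E$ has measure zero. By Fubini's theorem, $\Delta$ has measure zero.

Let $\alpha\notin\Delta$, so that the derivative of $\Phi_\alpha$ is surjective at each zero. If $\chi(N)<0$, then $e>\dim T$ by (\ref{eq:count}), so there are no zeros. If $\chi(N)=0$, then $e\geq\dim T$, so the derivative is bijective at each zero. The zeros are then isolated, and hence countable.
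\end{proof}

In other words, the Riemann--Roch criterion cannot be improved, even by passing to multiples:

\begin{cor}\label{cor:class}
Let $N$ be a vector bundle of rank at least two on $C$. The following are equivalent:
\begin{enumerate}
\item $\chi(N)>0$.
\item In every complex manifold containing $C$ with normal bundle $N$, the curve $C$ moves.
\item In every complex manifold containing $C$ with normal bundle $N$, some multiple of $C$ moves.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{pr:RR} shows that (1) implies (2), and (2) clearly implies (3). If $\chi(N)\leq0$, then Theorem~\ref{thm:only} gives a manifold with only countably many compact $1$-cycles. In an analytic family, the locus where a given cycle occurs is closed and analytic. An irreducible parameter space is not a countable union of proper closed analytic subsets. So every such family is constant, and (3) fails.
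\end{proof}

\section{Sections of projective fibrations}\label{sec:proj}

By a \emph{pointed fibration} we mean a projective morphism $Z\ra C$ together with a section $\sigma$ along which it is smooth, of relative dimension $r\geq1$. Its \emph{normal bundle} is $N:=\sigma^*T_{Z/C}$.

\begin{defn}[Positive arcs]
A \emph{positive arc} in $(Z,\sigma)$ consists of a cover $\pi:C'\ra C$, a line bundle $\Lambda$ of positive degree on $C'$, and a $C$-morphism $\varphi$ to $Z$ from a Zariski neighborhood of the zero section in $\Tot(\Lambda)$. We require that $\varphi$ restrict to $\sigma\circ\pi$ on the zero section, and that it be nonconstant on the general fiber over $C'$.
\end{defn}

Let $j\geq1$ be the order to which the ideal of $\sigma$, pulled back by $\varphi$, vanishes along the zero section. The terms of order $j$ define a nonzero map $\theta:\Lambda^j\ra\pi^*N$, the \emph{leading term} of the arc.

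\subsection*{Finding one arc}
The method of the next proof is that of \cite{DG}, where the case $Z=C\times X$ is used to construct rational curves in characteristic zero. Chen and Tseng \cite{CT} carry out the jet construction for families over a curve, and the harmonic sum goes back to Green and Griffiths \cite{GG}. We claim no novelty for this step, and give a proof in order to have the exact form we need.

\begin{prop}\label{pr:arc}
If $\deg N>0$, then $(Z,\sigma)$ has a positive arc.
\end{prop}

\begin{proof}
Embed $Z$ in $C\times\PP(V)$, where $\PP(V)$ is the space of lines in a vector space $V$. Let $A:=\sigma^*\cO(1)$ and $h:=\deg A\geq0$. Then $\sigma$ is given by a nowhere vanishing section $s$ of $V\otimes A$. Let $\hat Z\subseteq\Tot(V\otimes A)$ be the cone over $Z$, with the zero section removed. It is smooth over $C$ along $s$. Its relative tangent bundle $E$ along $s$ is an extension of $N$ by $\cO_C$, so it has rank $n:=r+1$ and degree $\deg N$.

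Choose $\delta\geq1$ such that the generic fiber of $Z$ is defined by forms of degree at most $\delta$. Put $H_k:=1+\frac12+\cdots+\frac1k$, and choose $k$ with
\begin{equation}\label{eq:k}
H_k\deg N>n\delta h.
\end{equation}
Let $J$ be the $C$-scheme of tuples $(x_1,\dotsc,x_k)$ in $V\otimes A$ such that
\[
x(w):=s+x_1w+\cdots+x_kw^k
\]
lies in $\hat Z$ modulo $w^{k+1}$. Write $J=\Spec\cR$, where $\cR=\bigoplus_m\cR_m$ is graded by giving $x_j$ weight $j$.

Locally on $C$, choose relative \'etale coordinates on $\hat Z$ that vanish along $s$. Their Taylor coefficients in $w$ identify $\cR$ with a polynomial algebra having $n$ variables of each weight $1,\dotsc,k$. A change of coordinates acts on the variables of weight $j$ by its Jacobian matrix, up to products of variables of lower weight. So the vector bundle $\cR_m$ has a filtration with quotients
\[
\bigotimes_{j=1}^k\operatorname{Sym}^{l_j}E^\vee,\qquad\sum_jjl_j=m.
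\]
Such a quotient has slope $-(\sum_jl_j)\deg N/n$. Among the monomials of weight $m$, the average exponent of a variable of weight $j$ is $m/(nkj)+o(m)$, as one sees from the barycenter of the simplex of exponents. Hence
\begin{equation}\label{eq:slope}
\lim_{m\ra\infty}\frac{\mu(\cR_m)}{m}=-\frac{H_k\deg N}{nk}.
\end{equation}

The projective variety $Y:=\Proj\cR$ has dimension $nk$. Let $F$ be the class of a fiber of $Y\ra C$. Let $\xi$ be the relatively ample rational class such that $m\xi$ is the class of $\cO_Y(m)$ for sufficiently divisible $m$, and put $\nu:=\xi^{nk-1}F>0$. Asymptotic Riemann--Roch identifies the left side of (\ref{eq:slope}) with $\xi^{nk}/(nk\nu)$. Thus, by (\ref{eq:k}),
\[
\Bigl(\xi+\frac{\delta h}{k}F\Bigr)^{nk}=\nu\,(n\delta h-H_k\deg N)<0.
\]
A nef class has nonnegative top self-intersection \cite[\S1.4]{La}. So $\xi+(\delta h/k)F$ is negative on some irreducible curve in $Y$. This curve dominates $C$, since $\xi$ is relatively ample.

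Lift its generic point to a nonzero point $(x_1,\dotsc,x_k)$ of $J$, defined over the function field of a cover $\pi:C'\ra C$. The numbers $m_q:=\min_j\ord_q(x_j)/j$, for $q\in C'$, are almost all zero. After enlarging the cover, they are integers. Put $\Lambda:=\cO_{C'}(\sum m_qq)$. Then the $x_j$ are sections of $\pi^*(V\otimes A)\otimes\Lambda^{-j}$ with no common zero, so $\cO_Y(m)$ pulls back to $\Lambda^{-m}$. The choice of the curve gives
\[
\deg\Lambda>\frac{\delta h}{k}\deg\pi\geq0.
\]
For $j\geq k/\delta$, the bundle $\pi^*A\otimes\Lambda^{-j}$ therefore has negative degree, and $x_j=0$.

Let $G$ be one of the forms defining the generic fiber of $Z$. Then $G(x(w))$ has degree less than $k$ in $w$ and is divisible by $w^{k+1}$, so it is zero. Regard $w$ as the tautological coordinate on $\Tot(\Lambda)$. Where $x(w)\neq0$, it defines a $C$-morphism $\varphi$ to $Z$ that extends $\sigma\circ\pi$. No nonzero $x_j$ is proportional to $s$, because $H^0(\Lambda^{-j})=0$. Hence $\varphi$ is nonconstant on the general fiber.
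\end{proof}

\subsection*{Finding many arcs}
Proposition~\ref{pr:arc} gives no control over the direction of the arc. To gain control, we shrink $N$ until the unwanted directions have no positivity left, while keeping the total degree positive.

\begin{lemma}[Modification lemma]\label{lem:modify}
Let $N'\subseteq N$ be a subsheaf of rank $r$. Then there are a pointed fibration $(Z',\sigma')$ and a $C$-morphism $Z'\ra Z$ that carries $\sigma'$ to $\sigma$, is an isomorphism on generic fibers, and identifies the normal bundle of $\sigma'$ with $N'$.
\end{lemma}

\begin{proof}
By induction, we may assume that $N/N'$ has length one and is supported at a point $p$. Let $z$ be a uniformizer at $p$. Choose relative \'etale coordinates $y_1,\dotsc,y_r$ at $\sigma(p)$, vanishing on $\sigma$, such that $N'$ is generated near $p$ by $z\partial_{y_1},\partial_{y_2},\dotsc,\partial_{y_r}$. Blow up the closure of $\{z=y_1=0\}$, which lies over $p$. The section lifts to the chart with relative coordinates $y_1/z,y_2,\dotsc,y_r$, and has the required normal bundle there.
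\end{proof}

\begin{lemma}[Balancing lemma]\label{lem:balance}
If $\mu_{\min}(N)\geq1$, then $N$ has a semistable subsheaf of rank $r$ and slope $1$.
\end{lemma}

\begin{proof}
Among the subsheaves of rank $r$ with $\mu_{\min}\geq1$, let $N_1$ have least degree. It suffices to show that $\deg N_1=r$. If not, then $N_1$ has a semistable subbundle $G$ of slope greater than $1$. Choose $N_2\subseteq N_1$ of colength one with $N_2+G=N_1$.

Let $Q_2$ be a nonzero quotient bundle of $N_2$, and let $Q_1$ be the quotient bundle of $N_1$ with the same generic fiber. Then $Q_2\subseteq Q_1$ has colength at most one. If $\deg Q_1>\rk Q_1$, it follows that $\mu(Q_2)\geq1$. Otherwise $Q_1$ is semistable of slope $1$. Then $G$ maps to zero in $Q_1$, so $Q_2=Q_1$. Hence $\mu_{\min}(N_2)\geq1$, which contradicts the choice of $N_1$.
\end{proof}

\begin{prop}[Avoidance]\label{pr:avoid}
Suppose that $Z$ is integral and $N$ is ample. Let $W_1,W_2,\dotsc$ be countably many proper closed subsets of $Z$. Then there is a positive arc whose image is contained in no $W_i$.
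\end{prop}

\begin{proof}
The local ring of the generic fiber of $Z$ at $\sigma$ is regular. For each $i$, choose a nonzero element $g_i$ of it that lies in the ideal of $W_i$. Its initial form $G_i$ is a nonzero homogeneous polynomial on the generic fiber of $N$. If an arc $\varphi$ has leading term $\theta$ and $G_i(\theta)\neq0$, then $g_i\circ\varphi\neq0$. So it suffices to find a positive arc with $G_i(\theta)\neq0$ for all $i$.

We may solve this problem after a base change or after a modification as in Lemma~\ref{lem:modify}. Since $\mu_{\min}(N)\geq1/r$, a base change of degree at least $r$ makes $\mu_{\min}(N)\geq1$. By Lemma~\ref{lem:balance}, we may then assume that $N$ is semistable of slope $1$.

Fix $p\in C$, with uniformizer $z$. Multiply each $G_i$ by a power of $z$, so that it is regular at $p$ and has a nonzero restriction $\bar G_i$ to the fiber $N_p$. As $\C$ is uncountable, there is a nonzero $a\in N_p$ with $\bar G_i(a)\neq0$ for all $i$. Let $N'\subseteq N$ be the sheaf of sections whose value at $p$ lies in $\C a$. Then
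\[
\deg N'=r-(r-1)=1.
\]
By Lemma~\ref{lem:modify} and Proposition~\ref{pr:arc}, there is a positive arc whose leading term $\theta:\Lambda^j\ra\pi^*N$ factors through $\pi^*N'$.

As a map to $\pi^*N$, $\theta$ cannot vanish on the whole divisor $\pi^*p$. If it did, the line bundle $\Lambda^j(\pi^*p)$, of degree greater than $\deg\pi$, would map nontrivially to a semistable bundle of slope $\deg\pi$. So there is a point $q$ over $p$ with $\ord_q\theta<\ord_qz$.

Choose a frame $e_1,\dotsc,e_r$ of $N$ near $p$ with $e_1(p)=a$, and trivialize $\Lambda$ near $q$. Then
\[
\theta=\theta_1e_1+z(\theta_2e_2+\cdots+\theta_re_r),
\]
with all $\theta_i$ regular at $q$. By the choice of $q$, the first nonzero Taylor coefficient of $\theta$ at $q$ is a multiple of $a$. Since $\bar G_i(a)\neq0$, we have $G_i(\theta)\neq0$ for all $i$.
\end{proof}

\begin{thm}\label{thm:cover}
Let $C$ be a smooth curve in a projective manifold $X$ of dimension at least two. Suppose that one of the following conditions holds:
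\begin{enumerate}
\item $N_{C/X}$ is ample, and there is a rational map $X\dashrightarrow C$ that is defined along $C$ and restricts to the identity there.
\item $T_X|_C$ is ample.
\end{enumerate}
Then some multiple of $C$ moves in a covering family.
\end{thm}

\begin{proof}
In case (1), let $Z\subseteq C\times X$ be the closure of the graph of the rational map. In case (2), let $Z=C\times X$. In either case, the diagonal copy of $C$ makes $Z$ an integral pointed fibration with ample normal bundle, and the projection $\psi:Z\ra X$ is surjective.

We use the standard countability argument for the Chow variety (cf.\ \cite[\S3]{Pe}). Only countably many of its irreducible components contain a multiple of $C$. Let $W_1,W_2,\dotsc$ be the closed subsets of $X$ that they sweep out, and suppose that none equals $X$. By Proposition~\ref{pr:avoid}, there is a positive arc $(\pi,\Lambda,\varphi)$ whose image lies in no $\psi^{-1}(W_i)$.

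Some power of $\Lambda$ has a nonzero section. After passing to a cover of $C'$ on which this section has a root, we may assume that $\Lambda$ itself has a section $\tau\neq0$. For $\lambda$ in a Zariski neighborhood of $0\in\C$, the section $\lambda\tau$ lies in the domain of $\varphi$. The cycles
\[
(\psi\circ\varphi\circ\lambda\tau)_*[C']
\]
form an irreducible family, whose member at $\lambda=0$ is $(\deg\pi)\,C$. So they are all supported in a single $W_i$. But the union of the sections $\lambda\tau$ is dense in $\Tot(\Lambda)$. Hence the image of $\varphi$ lies in $\psi^{-1}(W_i)$, a contradiction.
\end{proof}

\begin{rmk*}
The theorem of Campana and Flenner that a multiple of the zero section of an ample bundle moves is recovered by applying (1) to the projective completion of the bundle. Theorem~\ref{thm:cover} allows arbitrary fibers, and it does not require the neighborhood of the section to be linear.
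\end{rmk*}

\section{Some consequences for ample normal bundles}\label{sec:conseq}

We saw in \S\ref{sec:history} that a multiple of a curve with ample normal bundle moves in any complex manifold, provided that the dimension is two or the genus is at most one. These turn out to be the only such cases.

\begin{thm}\label{thm:counter}
Let $C$ be any curve of genus $g\geq2$, and let $n\geq3$. Then $C$ embeds with ample normal bundle in an $n$-dimensional K\"ahler manifold that contains no other compact curve. In particular, no multiple of $C$ moves.
\end{thm}

\begin{proof}
Let $N$ be a stable bundle of rank $n-1$ and degree $1$; such bundles exist since $g\geq2$ \cite{NS}. Then $N$ is ample, and
\[
\chi(N)=1-(n-1)(g-1)<0.
\]
Choose $Z_\alpha$ as in Theorem~\ref{thm:only}. Being a torsor under a vector bundle on $S$, it is open in the projectivization of a holomorphic vector bundle on $S$. Since $S$ is K\"ahler, every relatively compact open subset of $Z_\alpha$ is K\"ahler. Take a connected one that contains $C$.
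\end{proof}

The construction uses infinitely many coefficients $\alpha_k$, and \S\ref{sec:proj} shows that this cannot be avoided:

\begin{prop}
Suppose that $N$ is ample and that $C$ is the only compact curve in $Z_\alpha$. Then no neighborhood of $C$ in $Z_\alpha$ is isomorphic to an open subset of a projective manifold.
\end{prop}

\begin{proof}
Suppose that a connected neighborhood $U$ is open in a projective manifold $X$. Since $N$ is ample, the formal rational functions along $C$ are algebraic over $\C(X)$ \cite[\S6]{Ha68}. This applies to the functions pulled back along $U\ra C$. So the Zariski closure in $C\times X$ of the graph of $U\ra C$ has dimension $\dim X$.

Let $Z$ be the normalization of this closure. The graph lifts to an injective holomorphic map $U\ra Z$ between normal spaces of the same dimension, which is therefore an open embedding. So $Z$ is a pointed fibration with normal bundle $N$, and it has a positive arc by Proposition~\ref{pr:arc}. As in the proof of Theorem~\ref{thm:cover}, the maps $\varphi\circ\lambda\tau$ for small general $\lambda$ give compact curves in $U$ other than $C$. This is a contradiction.
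\end{proof}

Truncating the series does give projective examples. In these a multiple moves, but it may have to be arbitrarily large.

\begin{thm}\label{thm:unbounded}
Let $N$ be an ample bundle of rank at least two on $C$ with $\chi(N)<0$, and let $d_0\geq1$. Then there is a projective manifold containing $C$ with normal bundle $N$, in which some multiple of $C$ moves in a covering family but $dC$ does not move for any $d\leq d_0$.
\end{thm}

\begin{proof}
Set $\alpha_k=0$ for $k>d_0+1$. For spectral curves of degree $d$, the proof of Theorem~\ref{thm:only} varies only $\alpha_2,\dotsc,\alpha_{d+1}$, and the other coefficients may be arbitrary. So for almost every $(\alpha_2,\dotsc,\alpha_{d_0+1})$, the only compact curve in $Z_\alpha$ of degree at most $d_0$ over $C$ is $C$ itself.

Now $Z_\alpha$ is an algebraic variety that is affine over $C$. Choose a smooth projective compactification $X$ to which the map to $C$ extends. By Theorem~\ref{thm:cover}, some multiple of $C$ moves in a covering family. On the other hand, a cycle sufficiently close to $dC$ is supported in $Z_\alpha$ and has degree $d$ over $C$. If $d\leq d_0$, it therefore equals $dC$, and so $dC$ does not move.
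\end{proof}

\end{document}
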